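# Subnormal Cauchy duals beyond $\Delta_T$-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea and Suciu proved that a $\Delta_T$-regular concave operator $T$ is completely hyperexpansive if and only if its Cauchy dual is subnormal. We extend their theorem to operators whose square is $\Delta_T$-regular. No higher power will do, and for 2-isometries with finite-rank defect the new hypothesis is also necessary. We then solve the Cauchy dual subnormality problem on the Dirichlet-type space $D(\mu)$ for every measure on the circle other than $w\,dm$ with $\log w\in L^1$. In that remaining class we construct a two-parameter family of nonconstant weights with subnormal Cauchy dual.

## 1. Background and results

For a bounded operator $T$ on a complex Hilbert space $\mathcal H$, put
$$\Delta_T=T^*T-I,\qquad \beta_n(T)=\sum_{j=0}^n(-1)^j\binom nj T^{*j}T^j .$$
The operator $T$ is *concave* if $\beta_2(T)\le0$, a *2-isometry* if $\beta_2(T)=0$, and *completely hyperexpansive* if $\beta_n(T)\le 0$ for all $n\ge1$. A concave operator satisfies $\Delta_T\ge0$, so Shimorin's *Cauchy dual* $T'=T(T^*T)^{-1}$ is defined and is a contraction [Sh]. We say that $T^n$ is *$\Delta_T$-regular* if
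$$\Delta_TT^n=\Delta_T^{1/2}T^n\Delta_T^{1/2}.$$

For a finite positive measure $\mu$ on $\overline{\mathbb D}$, let $D(\mu)$ be the completion of the polynomials in the norm
$$\|f\|_\mu^2=\|f\|_{H^2}^2+\int\Big\|\frac{f-f(\zeta)}{z-\zeta}\Big\|_{H^2}^2\,d\mu(\zeta),$$
and let $T_\mu$ be multiplication by $z$ on $D(\mu)$. Measures on $\mathbb T$ give all cyclic analytic 2-isometries [Ri, RS]. Measures on $\overline{\mathbb D}$ give Aleman's completely hyperexpansive shifts [Al]. We write $m$ and $A$ for normalized arc length on $\mathbb T$ and normalized area on $\mathbb D$.

### Previously known results

Athavale [At] proved that completely hyperexpansive weighted shifts have subnormal Cauchy duals. Chavan [Ch] asked whether this holds for all completely hyperexpansive operators. The best results known to us are the following.

* Badea and Suciu [BS, Theorem 3.4] proved that if $T$ is concave and $\Delta_T$-regular, then $T'$ is subnormal if and only if $T$ is completely hyperexpansive. Both properties are equivalent to subnormality of the compression of $T$, or of $T'$, to $\overline{\operatorname{ran}}\,\Delta_T$. (Their lifting theorem, which we do not treat, is extended in [Su].)
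* Anand, Chavan, Jabłoński and Stochel [ACJS1] proved that $T'$ is subnormal for $\Delta_T$-regular 2-isometries and for 2-isometries with $T^*T\ker T^*\subset\ker T^*$. They also found 2-isometries for which it is not, including cyclic ones [ACJS2]. Expansive Brownian-type operators with quasinormal entry form another positive class [CJJS].
* Chavan, Ghara and Reza [CGR] posed the problem of classifying the measures $\mu$ on $\mathbb T$ for which $T_\mu'$ is subnormal. They proved subnormality for measures on two antipodal points. They also gave a criterion, consisting of infinitely many matrix inequalities, for rational de Branges–Rovnyak spaces with simple poles.
* Khasnis and Sholapurkar [KS] showed by numerical computation that subnormality fails for $\delta_1+\delta_i$. They posed the classification problem for finitely supported measures and suggested that only antipodal supports occur. As we recall, later work of theirs treats further special two- and three-point measures.

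### New results

Let $T$ be concave. Put $\mathcal R=\overline{\operatorname{ran}}\,\Delta_T$ and $\Delta=\Delta_T|_{\mathcal R}$, and let $J:\mathcal H\to\mathcal R$ be given by $Jh=\Delta_T^{1/2}h$. As in [BS], concavity gives a unique contraction $C$ on $\mathcal R$ with $CJ=JT$. Set
$$Y=(I+\Delta)^{-1},\qquad B=Y^{1/2},\qquad G=BCB .$$
Our starting point is an elementary criterion that needs no regularity.

**Proposition 1.** *A concave operator $T$ is completely hyperexpansive if and only if $C$ is subnormal. Its Cauchy dual is subnormal if and only if $G$ is subnormal.*

**Theorem 2.**

(a) *Let $T$ be concave with $T^2$ $\Delta_T$-regular. Then $T$ is completely hyperexpansive if and only if $T'$ is subnormal and $T^*T$ commutes with $T^{*2}T^2$.*

(b) *For each $n\ge3$ there is a 2-isometry $T$ such that $T^n$ is $\Delta_T$-regular and $T'$ is not subnormal.*

(c) *Let $T$ be a 2-isometry with $\Delta_T$ of finite rank or, more generally, with $\Delta_T$ compact and $C$ unitary. Then $T'$ is subnormal if and only if $T^2$ is $\Delta_T$-regular.*

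If $T$ itself is $\Delta_T$-regular, then $C$ commutes with $\Delta$ (Lemma 6). In that case $T^2$ is $\Delta_T$-regular, the commutation condition in (a) is automatic, and $C$ and $G$ are the compressions of $T$ and $T'$ to $\mathcal R$. So Proposition 1 and Theorem 2(a) contain [BS, Theorem 3.4]. Section 5 shows that the extension is strict.

Now let $T$ be completely hyperexpansive. Since $C$ is subnormal, there is a decomposition into reducing subspaces
$$\mathcal R=\mathcal R_*\oplus\ker C,\qquad \mathcal R_*=\mathcal N\oplus\mathcal S,$$
where $C|_{\mathcal N}$ is normal and injective, and $C|_{\mathcal S}$ is *pure*, meaning that it has no normal summand. Let $Y_*$ be the compression of $Y$ to $\mathcal R_*$.

**Theorem 3.** *Let $T$ be completely hyperexpansive with $d=\dim\ker T^*<\infty$. If $T'$ is subnormal, then $\mathcal N=\mathcal N_1\oplus\dots\oplus\mathcal N_r$, where each $\mathcal N_j\neq0$ reduces $C$ and $Y_*$, and $C|_{\mathcal N_j}$ is a unimodular multiple of a self-adjoint operator. Moreover $r\le d$, and $r\le d-1$ if $\mathcal S\ne0$. Conversely, if $\mathcal S=0$ and such a decomposition exists, then $T'$ is subnormal.*

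**Theorem 4.**

(a) *If a measure $\mu$ on $\overline{\mathbb D}$ is carried by a diameter, then $T_\mu'$ is subnormal.*

(b) *The converse holds whenever multiplication by $z$ on $P^2(\mu)$, the closure of the polynomials in $L^2(\mu)$, has a nonzero normal operator as a direct summand. It therefore holds whenever $P^2(\mu)=L^2(\mu)$.*

(c) *Let $\mu$ be a measure on $\mathbb T$ that is not of the form $w\,dm$ with $\log w\in L^1(m)$. Then $T_\mu'$ is subnormal if and only if $\mu$ is carried by $\{\zeta,-\zeta\}$ for some $\zeta\in\mathbb T$.*

Part (c) solves the problem of [KS]. It also solves the problem of [CGR] for every measure with a nonzero singular part and every measure whose support is not the whole circle. In the remaining class both behaviours occur, and the constant weights are not the only positive examples.

**Theorem 5.**

(a) *Let $0<p<1$ and $0<a<1-p^2$. There is $k>0$ such that $T_\mu'$ is subnormal for*
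$$d\mu=\Big(a+k\,\frac{1-p^2}{|1-pz|^2}\Big)dm .$$

(b) *If $w\ge0$ is a nonconstant trigonometric polynomial, then $T'_{w\,dm}$ is not subnormal.*

### Classical tools

We use three published theorems.

* **Agler [Ag].** An operator $X$ is a subnormal contraction if and only if $\beta_n(X)\ge0$ for all $n\ge1$.
* **Embry [Em].** An operator $X$ is subnormal if and only if $\sum_{i,j}\langle X^{i+j}x_i,X^{i+j}x_j\rangle\ge0$ for all finite families $x_0,\dots,x_n$.
* **Bram [Br].** A self-adjoint operator commuting with a subnormal operator extends to a self-adjoint operator commuting with its minimal normal extension.

## 2. Reduction to the defect space

Note that $J$ has dense range and that $\Delta=JJ^*$ is injective. Also $J(T^*T)^{-1}=YJ$ and $\Delta Y=I-Y$.

**Proof of Proposition 1.** We use the recursion $\beta_{n+1}(X)=\beta_n(X)-X^*\beta_n(X)X$. From $\beta_1(T)=-J^*J$ and $JT=CJ$ we get
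$$\beta_{n+1}(T)=-J^*\beta_n(C)J\qquad(n\ge0).$$
Put $J'=BJ$. Then
$$\beta_1(T')=I-(T^*T)^{-1}=J'^*J',\qquad J'T'=BCYJ=GJ'.$$
Hence $\beta_{n+1}(T')=J'^*\beta_n(G)J'$ for $n\ge0$. Both $J$ and $J'$ have dense range, so Agler's theorem gives both assertions. ∎

The proof also shows that $T$ is a 2-isometry exactly when $C$ is an isometry. We will use the identity
$$G^*G-GG^*=B\,(C^*YC-CYC^*)\,B. \tag{1}$$

**Lemma 6.** *Let $T$ be concave.*

(i) *$T^n$ is $\Delta_T$-regular if and only if $C^n$ commutes with $\Delta$.*

(ii) *$T^*T$ commutes with $T^{*2}T^2$ if and only if $C^*C$ commutes with $\Delta$.*

(iii) *With $E=J|_{\ker T^*}$,*
$$Y^{-1}-I=C(I-Y)C^*+EE^*. \tag{2}$$

(iv) *If $\dim\ker T^*<\infty$, then $\Delta$ is compact.*

**Proof.** (i) As maps into $\mathcal R$, we have $\Delta_TT^n=\Delta^{1/2}C^nJ$ and $\Delta_T^{1/2}T^n\Delta_T^{1/2}=C^n\Delta^{1/2}J$. These agree exactly when $C^n$ commutes with $\Delta^{1/2}$.

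(ii) We have $T^{*2}T^2=T^*T+J^*C^*CJ$. This commutes with $T^*T$ exactly when $\Delta^{1/2}[\Delta,C^*C]\Delta^{1/2}=0$, and $\Delta^{1/2}$ is injective with dense range.

(iii) Let $\Pi$ be the projection onto $\ker T^*$. Multiply the identity $I=T(T^*T)^{-1}T^*+\Pi$ by $J$ on the left and by $J^*$ on the right.

(iv) Let $\delta$ be the essential norm of $\Delta=Y^{-1}-I$. The essential norm of $I-Y=\Delta(I+\Delta)^{-1}$ is $\delta/(1+\delta)$. Since $\|C\|\le1$ and $E$ has finite rank, (2) gives $\delta\le\delta/(1+\delta)$. Hence $\delta=0$. ∎

## 3. Proof of Theorem 2(a)

By Lemma 6, $B$ commutes with $C^2$. We must show that $C$ is subnormal if and only if $G$ is subnormal and $B$ commutes with $C^*C$.

**Suppose that $C$ is subnormal**, with minimal normal extension $N$ on $\mathcal K$.

We first check that $N^2$ is the minimal normal extension of $C^2$. The space $\mathcal K_0=\bigvee_{j\ge0}N^{*2j}\mathcal R$ is invariant under $N$ and $N^{*2}$. So it reduces $N^2$, and hence also $N^*N=|N^2|$. Since
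$$N^*=\lim_{\varepsilon\downarrow0}N^{*2}(N^*N+\varepsilon)^{-1}N,$$
it reduces $N$. Thus $\mathcal K_0=\mathcal K$.

By Bram's theorem, $B$ extends to a self-adjoint operator $\tilde B$ on $\mathcal K$ that commutes with $N^2$, and hence with $N^*N$. The space $\mathcal R$ reduces $\tilde B$. Compressing to $\mathcal R$ shows that $B$ commutes with $C^*C$.

Put $X=N^*\tilde B^2N-N\tilde B^2N^*$. Then
$$NX=\tilde B^2(NN^*N-N^2N^*)=0 .$$
The range of $X$ is also orthogonal to $\ker N=\ker N^*$, so $X=0$. Therefore $\tilde BN\tilde B$ is normal, and it extends $G$.

**Conversely, suppose that $G$ has a normal extension $M$ and that $B$ commutes with $C^*C$.** Then $B$ commutes with every $\Gamma_n=C^{*n}C^n$, because $\Gamma_n$ is a product of the operators $C^{*2}$, $C^*C$ and $C^2$.

Put $R=B^{-1}CB^{-1}$. Then $GR=RG=C^2$, and
$$R^*\Gamma_nG=B^{-1}\Gamma_{n+1}B=\Gamma_{n+1}.$$
Taking adjoints gives $G^*\Gamma_nR=\Gamma_{n+1}$. Consequently $\Gamma_{i+j}=G^{*i}R^{*j}G^jR^i$.

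Given $x_0,\dots,x_n\in\mathcal R$, put $y_i=R^ix_i$. Since $G$ and $R$ commute,
$$\sum_{i,j}\langle C^{i+j}x_i,C^{i+j}x_j\rangle=\sum_{i,j}\langle G^jy_i,G^iy_j\rangle=\Big\|\sum_iM^{*i}y_i\Big\|^2\ge0 .$$
By Embry's theorem, $C$ is subnormal. ∎

## 4. Rigidity: proofs of Theorems 2(c) and 3

**Lemma 7.** *If $0\le K_1\le K_2$ are unitarily equivalent compact operators, then $K_1=K_2$.*

**Proof.** Suppose that $\lambda=\|K_1\|=\|K_2\|>0$. The inequality gives $\ker(K_1-\lambda)\subset\ker(K_2-\lambda)$. These spaces have the same finite dimension, so they coincide. Pass to their orthogonal complement and repeat. All eigenspaces for nonzero eigenvalues then agree. ∎

**Lemma 8.** *Let $C_0=N\oplus S$ on $\mathcal N\oplus\mathcal S$, where $N=U|N|$ is normal and injective and $S$ is pure hyponormal. Let $I-Y_0$ be positive and compact. If $C_0^*Y_0C_0\ge C_0Y_0C_0^*$, then $\mathcal N$ reduces $Y_0$, and $Y_0|_{\mathcal N}$ commutes with $U^2$.*

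**Proof.** Write $Y_0=(Y_{ij})$ and $Z=C_0^*Y_0C_0-C_0Y_0C_0^*=(Z_{ij})$ in block form. The unitary $U$ commutes with $|N|$, so
$$0\le Z_{11}=|N|\,(U^*Y_{11}U-UY_{11}U^*)\,|N| .$$
As $|N|$ has dense range, $U^*(I-Y_{11})U\le U(I-Y_{11})U^*$. By Lemma 7, equality holds. Thus $Y_{11}$ commutes with $W=U^2$, and $Z_{11}=0$.

Since $Z\ge0$, it follows that $Z_{21}=0$, that is, $S^*Y_{21}N=SY_{21}N^*$. Cancelling $|N|$ on the right shows that $Y_{21}$ belongs to
$$\mathcal X=\{X:\mathcal N\to\mathcal S\ \text{compact}:\ S^*XW=SX\}.$$
It remains to prove that $\mathcal X=\{0\}$.

Let $X\in\mathcal X$ and $K=X^*S^*SX$. By hyponormality,
$$K=W^*X^*SS^*XW\le W^*KW .$$
Lemma 7 gives equality, so $(S^*S-SS^*)X=0$. Therefore
$$S^*(SX)W=SS^*XW=S(SX),$$
which says that $SX\in\mathcal X$. Also $\operatorname{ran}S^*X=\operatorname{ran}SX$.

So the closed span of the ranges of the members of $\mathcal X$ reduces $S$ and lies in $\ker(S^*S-SS^*)$. Since $S$ is pure, this span is zero. ∎

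**Proof of Theorem 2(c).** If $\Delta_T$ has finite rank, then the isometry $C$ is unitary, so it suffices to treat the general case. Regularity of $T^2$ implies subnormality of $T'$ by part (a).

Conversely, if $T'$ is subnormal, then $G$ is hyponormal. By (1) and Lemma 8, applied with $\mathcal S=0$ and $U=C$, the operator $C^2$ commutes with $Y$. Now apply Lemma 6(i). ∎

**Lemma 9.** *Let $T$ be completely hyperexpansive with $d=\dim\ker T^*<\infty$, and put $C_*=C|_{\mathcal R_*}$. Any family of mutually orthogonal nonzero subspaces of $\mathcal R_*$ that reduce both $C_*$ and $Y_*$ has at most $d$ members.*

**Proof.** Write $E=\binom{E_1}{E_2}$ relative to $\mathcal R_*\oplus\ker C$. By (2),
$$Y^{-1}=\begin{pmatrix}I+C_*(I-Y_*)C_*^*+E_1E_1^*&E_1E_2^*\\E_2E_1^*&I+E_2E_2^*\end{pmatrix}.$$
The Schur complement of the lower right entry is $Y_*^{-1}$. Hence
$$Y_*^{-1}-I=C_*(I-Y_*)C_*^*+F,\qquad F=E_1(I+E_2^*E_2)^{-1}E_1^*, \tag{3}$$
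and $\operatorname{rank}F\le d$.

Let $\mathcal M\ne0$ reduce $C_*$ and $Y_*$. By (3), it reduces $F$. The operator $I-Y_*$ is injective, being a compression of the positive injective operator $I-Y$. So $\delta=\|(Y_*^{-1}-I)|_{\mathcal M}\|$ is positive.

If $F|_{\mathcal M}=0$, then (3) gives $\delta\le\delta/(1+\delta)$, which is impossible. So each such $\mathcal M$ contributes at least one to the rank of $F$. ∎

**Proof of Theorem 3.** We have
$$C^*YC-CYC^*=(C_*^*Y_*C_*-C_*Y_*C_*^*)\oplus0 . \tag{4}$$
Suppose that $T'$ is subnormal. By Proposition 1 and (1), the operator (4) is positive. By Lemma 6(iv), $I-Y_*$ is compact. So Lemma 8 applies to $C_*$ and $Y_*$.

Let $U$ be the unitary factor of $C|_{\mathcal N}$. By Lemma 8, the space $\mathcal S$ and all spectral subspaces of $U^2$ reduce both $C_*$ and $Y_*$. By Lemma 9, the spectrum of $U^2$ consists of $r$ points $\zeta_1^2,\dots,\zeta_r^2$, with $r\le d$, and with $r\le d-1$ if $\mathcal S\neq0$.

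On $\mathcal N_j=\ker(U^2-\zeta_j^2)$, the operator $\bar\zeta_jU$ is self-adjoint and commutes with $|C|$. Hence $\bar\zeta_jC|_{\mathcal N_j}$ is self-adjoint.

Conversely, if $\mathcal S=0$ and the decomposition exists, then (4) vanishes. So $G$ is normal by (1), and $T'$ is subnormal. ∎

## 5. Proofs of Theorems 4 and 2(b)

For a polynomial $f$, put $Q_\zeta f=(f-f(\zeta))/(z-\zeta)$. Since $Q_\zeta(zf)=f(\zeta)+zQ_\zeta f$,
$$\|zf\|_\mu^2-\|f\|_\mu^2=\int|f|^2\,d\mu .$$
Also $|f(\zeta)|\le|f(0)|+\|Q_\zeta f\|_{H^2}$ for $|\zeta|\le1$. It follows that $T_\mu$ is bounded and concave.

The map $Jf\mapsto f$ identifies $C$ with multiplication by $z$ on $P^2(\mu)$. In particular, $T_\mu$ is completely hyperexpansive. The constants are orthogonal to $z\mathbb C[z]$ in $D(\mu)$, so $\ker T_\mu^*=\mathbb C1$ and $d=1$.

**Proof of Theorem 4.** (a) If $\mu$ is carried by $\zeta[-1,1]$ with $|\zeta|=1$, then $\bar\zeta C$ is self-adjoint. So is $\bar\zeta G$, and Proposition 1 applies.

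(b) The hypothesis says that $\mathcal N\ne0$. If $T_\mu'$ is subnormal, Theorem 3 with $d=1$ gives $r=1$ and $\mathcal S=0$. Thus $\bar\zeta C$ is self-adjoint for some $\zeta\in\mathbb T$, and
$$\int|z|^2\,d\mu=\|C1\|^2=\langle(\bar\zeta C)^21,1\rangle=\int(\bar\zeta z)^2\,d\mu .$$
Taking real parts shows that $\bar\zeta z$ is real $\mu$-almost everywhere. If $P^2(\mu)=L^2(\mu)$, then either $\mathcal N\neq0$ or $\mu$ is carried by $\{0\}$.

(c) We may assume that $\mu\ne0$. Then $C$ is an isometry with cyclic vector $1$. If it had no unitary summand, it would be the shift on $H^2$, with $1$ corresponding to some nonzero $h\in H^2$. Comparing moments would give $d\mu=|h|^2dm$ with $\log|h|^2\in L^1$, which is excluded. So (a) and (b) apply. ∎

**Proof of Theorem 2(b).** Let $\mu$ be counting measure on the $n$th roots of unity. Then $T=T_\mu$ is a 2-isometry with $C^n=I$, so $T^n$ is $\Delta_T$-regular. For $n\ge3$, Theorem 4(c) shows that $T'$ is not subnormal. ∎

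For $n=2$ this operator satisfies the hypothesis of Theorem 2(a) but is not $\Delta_T$-regular. Otherwise both eigenspaces of $C$ would reduce $Y$, contradicting Lemma 9.

## 6. Proof of Theorem 5

In this section $\langle\cdot,\cdot\rangle$ is the $H^2$ inner product, $P_+$ is the Riesz projection, and $\partial=\partial/\partial z$.

Let $w$ be a nonzero rational function that is finite and nonnegative on $\mathbb T$, and let $d\mu=w\,dm$. Put $w_+=P_+w$ and $w_-=w-w_+$. From the definition of the norm,
$$\langle z^j,z^l\rangle_\mu=\delta_{jl}+\min(j,l)\,\hat w(l-j). \tag{5}$$
Checking on monomials, we find that $\langle f,g\rangle_\mu=\langle\Lambda f,g\rangle$ for all polynomials $f,g$, where
$$\Lambda f=f+zw_+f'+z\,\big(P_+(w_-f)\big)' .$$
The function $\Lambda f$ is holomorphic near $\overline{\mathbb D}$. Moreover $\Lambda1=1$ and $(\Lambda f)(0)=f(0)$.

If $wf$ has no pole in $\mathbb D$, then $P_+(w_-f)=w_-f$, and so
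$$\Lambda f=z\big[(wf)'+\psi\,wf\big],\qquad\text{where }\ \psi=\frac{1-zw_+'}{zw}. \tag{6}$$

### Part (a)

We realize $T_\mu'$ as the shift on a weighted Bergman space, in the spirit of the Dirichlet–Bergman duality of [Sh].

**Step 1: the weight.** For $0<q<p$, put
$$k=\frac{a(1-pq)(p-q)}{(1-p^2)q}>0$$
and
$$w(z)=a+\frac{k}{1-pz}+\frac{kp}{z-p}=\frac{ap}{q}\,\frac{(1-qz)(z-q)}{(1-pz)(z-p)} .$$
The factorization follows from $w(q)=0$, $w(1/z)=w(z)$ and $w(0)=a$. On $\mathbb T$, this $w$ is the density in the theorem, and $w_+=a+k/(1-pz)$.

The function $\psi$ has at most simple poles, located at $0$, $1/p$, $q$ and $1/q$. Its residues at the first three points are $1/a$, $1$ and
$$\gamma=\gamma(q)=\frac{1-qw_+'(q)}{qw'(q)}=\frac{(q-p)\big[(1-p^2)(1-pq)-ap(p-q)\big]}{ap(1-p^2)(1-q^2)} .$$
Since $z\psi(z)\to1/a$ at infinity, the residue at $1/q$ is $-\gamma-1$. Define
$$\omega_q(z)=\frac{q}{ap}\,|z|^{2/a-2}\,\frac{|1-pz|^2\,|z-q|^{2\gamma}}{|1-qz|^{2\gamma+2}} .$$
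The partial fraction expansion of $\psi$ and the factorization of $w$ give
$$\partial(z\omega_q)=z\psi\,\omega_q\ \text{ on }\mathbb D\setminus\{0,q\},\qquad w\,\omega_q=1\ \text{ on }\mathbb T. \tag{7}$$

**Step 2: choosing $q$ so that $\omega_q$ has mass one.** The last expression for $\gamma$ is smooth on $[0,p]$, with
$$\gamma(p)=0,\qquad\gamma'(p)=\frac1{ap},\qquad\gamma(0)=-\frac1a+\frac{p^2}{1-p^2}<-1 .$$
The inequality is the assumption $a<1-p^2$. Let $q_0$ be the largest point of $(0,p)$ with $\gamma(q_0)=-1$.

On $(q_0,p]$ we have $\gamma>-1$, so $M(q)=\int_{\mathbb D}\omega_q\,dA$ is finite and continuous there. By Fatou's lemma, $M(q)\to\infty$ as $q\downarrow q_0$. Also $\omega_p=a^{-1}|z|^{2/a-2}$, so $M(p)=1$.

We compute the left derivative of $M$ at $p$. For $q$ near $p$ we have $|\gamma(q)|\le1/4$ and $\gamma(q)=O(p-q)$. Hence the quotients $(\omega_q-\omega_p)/(q-p)$ are bounded in modulus by a constant times
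$$\big(1+\big|\log|z-q|\big|\big)\,|z-q|^{-1/2}.$$
They are therefore bounded in $L^2(A)$, and Vitali's theorem allows differentiation under the integral:
$$M'(p)=\int_{\mathbb D}\Big[\frac1p+\frac1{ap}\log\Big|\frac{z-p}{1-pz}\Big|^2+2\operatorname{Re}\frac z{1-pz}\Big]\,\omega_p\,dA .$$
On the circle $|z|^2=t$, the logarithm has mean $\log\max(t,p^2)$ and the last term has mean zero. Integration by parts gives
$$\frac1a\int_0^1t^{1/a-1}\log\max(t,p^2)\,dt=-a(1-p^{2/a}).$$
So $M'(p)=p^{2/a-1}>0$, and $M(q)<1$ for $q$ slightly smaller than $p$.

By continuity, $M(q)=1$ for some $q\in(q_0,p)$. Fix this $q$ and the corresponding $k$, and put $d\nu=\omega_q\,dA$. Since $\omega_q$ is integrable on $\mathbb D$ and bounded near $\mathbb T$, the inclusion $H^2\subset L^2(\nu)$ is continuous.

**Step 3: $\Lambda\mathbb C[z]$ is dense in $H^2$.** Let $g=\sum_j b_jz^j\in H^2$ be orthogonal to $\Lambda\mathbb C[z]$, and put $g_n=\sum_{j\le n}b_jz^j$. By (5),
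$$\|g_n\|_{H^2}^2\le\langle\Lambda g_n,g_n\rangle=-\langle\Lambda g_n,g-g_n\rangle\le k\,n\,\varepsilon_n,\qquad\varepsilon_n=\sum_{j\le n<l}p^{\,l-j}|b_j||b_l| .$$
Now $\sum_n\varepsilon_n\le\|g\|_{H^2}^2\sum_{s\ge1}sp^s<\infty$. So $\liminf n\varepsilon_n=0$, and $g=0$.

**Step 4: the duality identity.** We claim that
$$\int\Lambda f\cdot\bar g\,d\nu=\langle f,g\rangle\qquad(f\in\mathbb C[z],\ g\in H^2). \tag{8}$$
By continuity we may take $g$ to be a polynomial.

Suppose first that $f(p)=0$, so that $wf$ has no pole in $\overline{\mathbb D}$. Put $\Phi=z\omega_q\,wf\,\bar g$. By (6) and (7), we have $\partial\Phi=\Lambda f\cdot\bar g\,\omega_q$ off $\{0,q\}$, and $\bar z\Phi=f\bar g$ on $\mathbb T$.

Apply Green's formula on $\mathbb D$ with discs of radius $\varepsilon$ about $0$ and $q$ removed. The outer circle contributes $\int_{\mathbb T}\bar z\Phi\,dm=\langle f,g\rangle$. The circle about $0$ contributes $O(\varepsilon)$. Since $w(q)=0$, the circle about $q$ contributes $O(\varepsilon^{2+2\gamma})$. As $\gamma>-1$, letting $\varepsilon\to0$ proves (8) when $f(p)=0$.

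Taking $g=1$ gives $\int\Lambda f\,d\nu=(\Lambda f)(0)$ whenever $f(p)=0$. This equality also holds for $f=1$, because $\nu$ has mass one. So it holds for all polynomials $f$. By Step 3, $\int h\,d\nu=h(0)$ for every $h\in H^2$. Taking conjugates gives (8) for $f=1$, and the claim follows by linearity.

**Step 5: identifying the Cauchy dual.** By (8), for all polynomials $f,g$,
$$\langle\Lambda f,\Lambda g\rangle_{L^2(\nu)}=\langle f,\Lambda g\rangle=\langle f,g\rangle_\mu .$$
Together with Step 3, this shows that $\Lambda$ extends to a unitary map from $D(\mu)$ onto $P^2(\nu)$.

Let $\tilde T=\Lambda T_\mu\Lambda^{-1}$, and let $S$ be multiplication by $z$ on $P^2(\nu)$. For polynomials $f,g$, (8) gives
$$\langle\tilde T\Lambda f,Sg\rangle_{L^2(\nu)}=\langle zf,zg\rangle=\langle f,g\rangle=\langle\Lambda f,g\rangle_{L^2(\nu)} .$$
Hence $\tilde T^*S=I$.

By (8) with $f=1$, the range of $S$ is orthogonal to $\mathbb C1=\ker\tilde T^*$. Therefore
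$$S=\tilde T(\tilde T^*\tilde T)^{-1}\tilde T^*S=\tilde T' .$$
So $T_\mu'$ is unitarily equivalent to the subnormal operator $S$. ∎

### Part (b)

Let $w$ have degree $n\ge1$, and put $T=T_\mu$. Now $\Lambda$ maps polynomials to polynomials.

The operator $T'^*$ is the left inverse of $T$ that annihilates constants, so it acts on polynomials as the backward shift. Hence $\langle f,g(T')1\rangle_\mu=\langle f,g\rangle$ for all polynomials $f,g$. It follows that $(\Lambda f)(T')1=f$. In particular, $1$ is cyclic for $T'$.

Suppose that $T'$ is subnormal. Then $g(T')1\mapsto g$ identifies $T'$ with multiplication by $z$ on $P^2(\nu)$, for some finite positive measure $\nu$ on $\overline{\mathbb D}$. Under this identification,
$$\int\Lambda f\cdot\bar g\,d\nu=\int_{\mathbb T}f\bar g\,dm\qquad(f,g\in\mathbb C[z]).$$
Apply (6) with $f\in z^n\mathbb C[z]$. This gives
$$\int z\,(\partial+\psi)(z^nwF)\,d\nu=\int_{\mathbb T}z^nF\,dm$$
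for every polynomial $F$ in $z$ and $\bar z$. The differential expression on the left has polynomial coefficients. By approximation in $C^1$, the identity therefore holds for all smooth $F$.

Let $\Omega$ be $\mathbb D$ with $0$ and the zeros of $w$ removed. Taking $F=\varphi/(z^nw)$ with $\varphi\in C_c^\infty(\Omega)$, we obtain $\partial(z\nu)=\psi z\nu$ on $\Omega$ in the sense of distributions.

Let $\Psi$ be a local primitive of $\psi$. The real distribution $|ze^{-\Psi}|^2\nu$ is annihilated by $\partial$, so it is constant. Thus, locally on $\Omega$,
$$d\nu=c\,|z|^{-2}|e^{\Psi}|^2\,dA .$$
Since $w$ has a pole at $0$, the function $\psi$ is holomorphic at $0$. Finiteness of $\nu$ then forces $c=0$ on a punctured neighbourhood of $0$. As $\Omega$ is connected, $\nu(\Omega)=0$.

So $(1-|z|^2)\,d\nu$ is finitely supported, and $I-T'^*T'$ has finite rank. But the closure of its range is $\mathcal R\cong P^2(\mu)$, which is infinite-dimensional. This is a contradiction. ∎

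## 7. What remains open

Theorem 4(c) reduces the problem of [CGR] to measures $w\,dm$ with $\log w\in L^1$. We do not classify these measures, and Theorem 5(a) shows that any classification must include nonconstant weights. We also do not know whether the commutation condition in Theorem 2(a) can be omitted. It is automatic for $\Delta_T$-regular operators and for 2-isometries.
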